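\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bv}{\mathbf{v}}
\begin{document}

\title{Intermittency of the distance matrix and the exact size of cooperative rearrangements in glass formers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a threshold-free measure of the number of particles that take part in a cooperative rearrangement. It is built from a quadratic form in the distance matrix at five equally spaced times. The mean of this form vanishes for Gaussian motion with arbitrary memory and spatial correlations, for fast noise of arbitrary distribution, and for any frozen heterogeneity of either. When independent jumps and two-level systems of arbitrary shapes and rates are added to this background, the measure gives their weighted mean participation number exactly, at any lag and sample size. For interacting jumps we bound the relative error uniformly in the subsystem size. We prove that no quartic statistic does the same with fewer consecutive frames, and that displacements over a single lag, on which four-point susceptibilities and block analyses rest, cannot distinguish cooperative from independent motion. We also show that, for independent compact regions, the fluctuation peak previously read as the region size scales as the $2/5$ power of that size.
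\end{abstract}

\maketitle

\section{Introduction}

A liquid that is cooled or compressed without crystallizing flows more and more slowly until it becomes a glass. Well before that point its motion becomes uneven: some groups of particles rearrange while their surroundings only vibrate~\cite{ediger00,kob97,weeks00}. Since the work of Adam and Gibbs~\cite{adam65}, the number of particles that move together has been central to theories of the slowdown. It has also been hard to measure without ambiguity.

Several approaches exist. One selects mobile particles with a threshold and groups them into clusters~\cite{kob97,weeks00}. Another, available in simulations, computes the participation ratio of transitions between energy minima~\cite{vogel04,ciamarra23}. A third studies fluctuations of mobility, through the four-point susceptibility $\chi_4$ and related correlation functions~\cite{donati99,lacevic03,laudicina26}, or through their dependence on block size~\cite{chakrabarty17,bhowmik18}. In this spirit Rodriguez Fris \emph{et al.}~\cite{fris18} compared the fluctuations $\Omega(N)$ of the mean squared displacement of $N$ neighboring particles with those of $N$ random particles, $\Omega_R(N)$. From the peak of $\Omega-\Omega_R$ they inferred correlated regions of tens to hundreds of particles, and from its tail they inferred that these regions cluster. The method needs no threshold and was later applied to water~\cite{montes18}.

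Mobility fluctuations, however, have several sources. Toninelli \emph{et al.}~\cite{toninelli05} showed that a purely elastic solid has a growing $\chi_4$, which may mask the rearranging regions, and called for an observable specific to the latter. Slow variations of the structure also contribute, and separating them has relied on restarting a simulation many times from one configuration~\cite{widmer04,berthierjack07,mahajan26}. Moreover, $\chi_4$ depends on the ensemble~\cite{berthier07}, and converting it into a number of particles requires a separate estimate of an amplitude~\cite{dalle07}.

Here we construct an observable that removes these contributions. It uses the same distance matrix as Ref.~\cite{fris18}, read at five times instead of two. In a broad class of models it returns the mean number of particles per rearrangement, with no threshold, fit or unknown prefactor. We also show why fewer frames do not suffice and what the peak of $\Omega-\Omega_R$ measures. All our results are analytical.

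The closest precedents that we know come from other fields. Bipower variation separates jumps from random volatility by comparing powers of one increment with products of neighboring increments~\cite{bns04}. Correlation tensor imaging compares single and double diffusion encodings to separate intrinsic kurtosis from that of a Gaussian mixture~\cite{henriques20}. Both rely on distinct increments decorrelating, which fails for caged particles. That products of lower cumulants occupy special frequency manifolds is classical in the theory of polyspectra~\cite{brillinger67}. What we add is a minimal formula that is exact for any memory, its positivity for two-level systems, and its use to count particles.

\section{Model and Measurement Details}

\subsection{Model}

A sample of labeled particles is recorded at times $t_k=k\Delta t$. Let $\mathcal E$ denote everything that stays frozen during five frames, such as the slow structure or the energy of the run. Its distribution is arbitrary, and it need not be observed. Given $\mathcal E$, the vector of all measured positions is a sum of independent terms,
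\begin{equation}
\mathbf r(t)=\mathbf G(t)+\boldsymbol\eta(t)+\sum_e \mathbf y_e\,\phi_e(t),
\label{model}
\end{equation}
with the following properties.

(i) $\mathbf G$ is Gaussian with stationary, zero-mean increments and any correlations in space and time. It describes phonons, viscoelastic motion and Gaussian hydrodynamic correlations.

(ii) $\boldsymbol\eta$ is independent and identically distributed from frame to frame. It may be non-Gaussian and correlated between particles. It describes fast rattling and tracking errors.

(iii) Each rearrangement $e$ displaces particle $i$ by $\vec y_{e,i}$. The pattern $\mathbf y_e$ may be compact or stringlike and may have an elastic tail. For a \emph{jump}, $\phi_e$ is a Poisson counting process of rate $\gamma_e$, as in the model of instantaneous events of Ref.~\cite{toninelli05}. Jumps carry no net drift, so we may subtract the mean of each. For a \emph{two-level system}, $\phi_e$ is a stationary Markov process on $\{0,1\}$ with mean $\pi_e$ and relaxation time $\tau_e$.

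All covariances, patterns and rates may depend on $\mathcal E$ in any way, and the sum over jumps may be an integral. We assume that the moments used below are finite. We write $E[\cdot]$ for the average at fixed $\mathcal E$ and $\langle\cdot\rangle$ for the full average. Independence between rearrangements will be relaxed in Sec.~III.

The size of a rearrangement is its participation number
\begin{equation}
n_e=\frac{Y_e^2}{Z_e},\quad Y_e=\sum_i|\vec y_{e,i}|^2,\quad Z_e=\sum_i|\vec y_{e,i}|^4 .
\end{equation}
It equals $n$ if $n$ particles move by equal distances and the others stay in place. We write $Y_e(S)$ for the sum $Y_e$ restricted to a subsystem $S$.

\subsection{Measurement}

The distance matrix~\cite{ohmine93,appignanesi06,fris18} of a subsystem $S$ of $N$ particles is
\begin{equation}
\Delta^2(t',t'')=\frac1N\sum_{i\in S}|\vec r_i(t')-\vec r_i(t'')|^2 .
\end{equation}
Membership of $S$ may depend on $\mathcal E$, for instance through the cage centers, but not on the subsequent motion. The quantity $\Omega^2(N)$ of Ref.~\cite{fris18} is the relative variance of $\Delta^2$ for cubic blocks, averaged over lags. For random subsets it is called $\Omega_R^2(N)$.

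Let $\bv_k$, $k=1,\dots,4$, collect the displacements of the particles of $S$ between $t_{k-1}$ and $t_k$. Their scalar products $g_{kl}=\bv_k\cdot\bv_l$ follow from the distance matrix:
\begin{multline}
g_{kl}=\frac N2\big[\Delta^2(t_k,t_{l-1})+\Delta^2(t_{k-1},t_l)\\
-\Delta^2(t_k,t_l)-\Delta^2(t_{k-1},t_{l-1})\big].
\end{multline}

\section{Results}

We seek a combination of the $g_{kl}$ whose mean responds to rearrangements and to nothing else in Eq.~\eqref{model}. Subtracting products of averages, as in an ordinary cumulant, does not work, because it leaves the variance over $\mathcal E$. The cancellation must take place inside a single average. We define
\begin{align}
K_S={}&g_{22}\,(g_{22}-g_{33}+g_{34}-g_{23}+g_{13}-g_{24})\nonumber\\
&+2(g_{23}-g_{12})(g_{24}-g_{23})\nonumber\\
&+g_{14}\,(g_{11}-g_{22}).
\label{K}
\end{align}
Our central result is that, for every $S$ and every $\Delta t$,
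\begin{equation}
\langle K_S\rangle=\Big\langle\sum_e\theta_e\,Y_e(S)^2\Big\rangle ,
\label{main}
\end{equation}
with positive weights that do not depend on $S$. For a jump $\theta_e=\gamma_e\Delta t$. For a two-level system,
\begin{equation}
\theta_e=z\lambda(1-\lambda)\big[2+(1-6z)(1-\lambda)^2\big],
\label{tls}
\end{equation}
where $z=\pi_e(1-\pi_e)$ and $\lambda=e^{-\Delta t/\tau_e}$.

To prove Eq.~\eqref{main}, consider first \emph{any} stationary sequence of zero-mean increments. A fourth moment is the sum of a fourth cumulant and three pair contractions. We show that the pair contractions cancel in $K_S$. With $\mathbf p=\bv_3-\bv_1$ and $\mathbf q=\bv_4-\bv_3$, Eq.~\eqref{K} reads
\begin{align}
K_S={}&|\bv_2|^2\,\bv_2\cdot(\bv_2-\bv_3-\bv_4)+|\bv_1|^2\,\bv_1\cdot\bv_4\nonumber\\
&+|\bv_2|^2\,\mathbf p\cdot\mathbf q+2(\bv_2\cdot\mathbf p)(\bv_2\cdot\mathbf q).
\label{K2}
\end{align}
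Let $C_j=E[\bv_k\bv_{k+j}^{T}]$ and $\Lambda(C)=\tr C_0\,\tr C+2\tr(C_0C)$. The pair contractions of the first line give $\Lambda(C_0-C_1-C_2+C_3)$. Those of the second line give
\begin{equation}
\Lambda\big(E[\mathbf p\mathbf q^T]\big)+2\tr P\,\tr Q+2\tr\big[(P+P^T)Q\big],
\end{equation}
where $P=E[\bv_2\mathbf p^T]$ and $Q=E[\bv_2\mathbf q^T]$. By stationarity $P=C_1-C_1^T$ is antisymmetric, so the last two terms vanish. Also $E[\mathbf p\mathbf q^T]=-C_0+C_1+C_2-C_3$, so the two $\Lambda$ terms cancel.

Thus $E[K_S]$ is a linear combination of fourth cumulants. It is therefore additive over independent components, and we can treat the terms of Eq.~\eqref{model} one at a time. The Gaussian term gives zero. For increments of the form $(a,b,c,d)\,\mathbf y$, Eq.~\eqref{K2} equals $|\mathbf y|^4F$, with
\begin{equation}
F=b^3(b-c-d)+a^3d+3b^2(c-a)(d-c).
\label{F}
\end{equation}

The noise is a sum of five independent terms, one per frame. Their increments have the time profiles $(-1,0,0,0)$, $(1,-1,0,0)$, $(0,1,-1,0)$, $(0,0,1,-1)$ and $(0,0,0,1)$. Each contributes the same contracted fourth cumulant of $\boldsymbol\eta$, multiplied by the corresponding value of $F$. These values are $0,1,-1,0,0$, so the noise also gives zero.

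For a jump, the fourth cumulant of the increments of $\phi_e$ is $\gamma_e\Delta t$ when all four intervals coincide, and zero otherwise. Only the term $b^4$ of $F$ contributes, and $\theta_e=\gamma_e\Delta t$.

For a two-level system, put $s=1-\lambda$. The probabilities of going up and down between frames are $\pi_e s$ and $(1-\pi_e)s$. The increments take the values $0,\pm1$, so they equal their cubes, and consecutive flips have opposite signs. Increments $j\ge1$ intervals apart have covariance $-zs^2\lambda^{j-1}$. Multiplying transition probabilities gives
\begin{gather}
E[b^4]=2zs,\qquad E[b^2c^2]=zs^2,\nonumber\\
E[ab^2c]=-E[b^2cd]=2z^2s^3,\\
E[ab^2d]=2z^2s^3\lambda .\nonumber
\end{gather}
Hence
\begin{equation}
E[F]=2zs+zs^2(1+\lambda-\lambda^2)-3zs^2-6z^2s^3\lambda ,
\end{equation}
which simplifies to Eq.~\eqref{tls}. Since $z\le1/4$, the bracket in Eq.~\eqref{tls} is at least $3/2$. The weight is thus positive for every rate and asymmetry, unlike the ordinary fourth cumulant $2zs(1-6zs)$. Averaging over $\mathcal E$ completes the proof.

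The size of the rearrangements now follows by taking a ratio. Partition the sample into blocks $S$ and define
\begin{equation}
n=\frac{\big\langle\sum_S K_S\big\rangle}{\big\langle\sum_i K_{\{i\}}\big\rangle},
\label{n}
\end{equation}
where the denominator uses one particle at a time. By Eq.~\eqref{main}, $n=1$ for single-particle blocks. Merging two blocks adds only nonnegative cross terms, so $n$ never decreases. When the whole sample is one block, $n$ equals
\begin{equation}
\bar n=\frac{\big\langle\sum_e w_e\,n_e\big\rangle}{\big\langle\sum_e w_e\big\rangle},\qquad w_e=\theta_eZ_e\ge0 .
\label{nbar}
\end{equation}
This is exactly the mean participation number, with rearrangements weighted by their activity and the fourth power of their amplitude. If they all have the same size, $\bar n$ is that size. Every partition gives a lower bound on $\bar n$, and no extrapolation to an infinite sample is needed. Fluctuations of conserved quantities are part of $\mathcal E$, so they add no variance term of the kind that makes $\chi_4$ ensemble dependent.

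Rearrangements in a liquid can trigger or block one another. To allow for this, we replace (iii) by jumps that form a general stationary point process at fixed $\mathcal E$. They have mean rates $\gamma_e$, carry no net drift, and remain independent of $\mathbf G$ and $\boldsymbol\eta$. Let $\gamma^{(k)}$ be their factorial cumulant densities~\cite{daley03}. For example, $\gamma^{(2)}$ is the density of pairs of events minus the product of their rates. Suppose that, for $k=2,3,4$, all times and all $\mathcal E$,
\begin{equation}
\sum_{e_2,\dots,e_k}\big|\gamma^{(k)}(t_1,e_1;\dots;t_k,e_k)\big|\le\Gamma^{k-1}\gamma_{e_1}.
\label{Gamma}
\end{equation}
The rate $\Gamma$ bounds the total influence of one event on all others. Let $K_S^0$ be the right side of Eq.~\eqref{main} with $\theta_e=\gamma_e\Delta t$, and let $\epsilon=\Gamma\Delta t$. Then, for every $S$,
\begin{equation}
|\langle K_S\rangle-K_S^0|\le\delta K_S^0,\qquad \delta=13\epsilon+30\epsilon^2+16\epsilon^3 .
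\label{error}
\end{equation}
For $\delta<1$, Eq.~\eqref{n} is therefore correct to within a factor $(1+\delta)/(1-\delta)$, however large the blocks or the background.

To derive Eq.~\eqref{error}, recall that a joint cumulant of four sums over a point process is a sum over partitions of the four factors into $k$ groups. All factors in a group are evaluated on the same event, and the $k$ events are integrated against $\gamma^{(k)}$~\cite{daley03}. A partition contributes only if the factors in each group refer to the same time interval. The term $k=1$ arises only from $g_{22}^2$ and gives $K_S^0$.

In any other term, the two scalar products are bounded by the product of four pattern norms on $S$, and hence by the mean of their fourth powers. Since $\gamma^{(k)}$ is symmetric, Eq.~\eqref{Gamma} bounds the term by $\epsilon^{k-1}K_S^0$. It remains to count. In Eq.~\eqref{K}, the monomials whose time indices coincide as $4$, $3+1$, $2+2$ and $2+1+1$ have total absolute coefficients $1$, $3$, $3$ and $9$. For $k=(2,3,4)$ they admit $(7,6,1)$, $(1,3,1)$, $(1,2,1)$ and $(0,1,1)$ partitions, respectively. The weighted sums are $13$, $30$ and $16$.

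The same idea determines the whole distribution of sizes when the rearrangements are independent jumps with uniformly bounded patterns. Take $\Phi(\mathbf y)=Y^jZ^{l+1}$, a polynomial of degree $m=2j+4l+4$, and evaluate its symmetric multilinear form on $(\bv_{k_1},\dots,\bv_{k_m})$. Let $U_B$ advance by one the time indices in a subset $B$ of the $m$ slots. Apply
\begin{equation}
\mathcal L=\prod_B\,(2-U_B-U_B^{-1}),
\end{equation}
with $B$ running over the nonempty proper subsets, and set $k_1=\dots=k_m$. At fixed $\mathcal E$, a product of two or more cumulants is invariant under some $U_B$, so $\mathcal L$ annihilates it. Only the $m$th cumulant survives.

To this cumulant $\mathbf G$ contributes nothing, and $\boldsymbol\eta$ contributes a term independent of $\Delta t$. The jumps give $I_m\Delta t\sum_e\gamma_e\Phi(\mathbf y_e)$. Here $I_m$ is the average of $\prod_B[2-2\cos(\sum_{i\in B}\omega_i)]$ over the torus $\sum_i\omega_i=0 \bmod 2\pi$, and it is positive. Subtracting the results at lags $2\Delta t$ and $\Delta t$ removes the noise. We thus obtain all joint moments of $(Y_e,Z_e)$ under the weights $\gamma_eZ_e$. On a bounded set these determine the distribution, and with it that of $n_e$. The number of frames over which $\mathcal E$ must stay frozen grows quickly with $m$, so this extension is mainly a statement of principle.

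We now ask whether Eq.~\eqref{K} could be replaced by something shorter. Consider first two frames. In system A, particles sit on a large cubic lattice, and events occur at a uniform Poisson rate on cubes of $\ell^3$ sites. Each event gives every particle of its cube an independent Gaussian kick of variance $\sigma^2$ per component. Independent Gaussian rattling adds a displacement variance $\sigma_0^2$. If $m_i$ events cover particle $i$ during one lag, then given the $m_i$ the displacements are independent Gaussians of variances
\begin{equation}
V_i=\sigma_0^2+\sigma^2m_i .
\label{V}
\end{equation}
In system B, the $m_i$ are drawn once from the same distribution and frozen. The particles rattle as before and diffuse independently, with diffusivities $\sigma^2m_i/(2\Delta t)$.

At this lag the two systems have the same joint distribution of all displacements. They therefore have the same $\Omega$, the same $\chi_4$ and four-point structure factor for every definition of mobility based on these displacements, and the same mobile clusters. Yet B has no rearrangements, and $\langle K_S\rangle=0$. For A, Eq.~\eqref{nbar} gives
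\begin{equation}
\bar n=\frac{9\ell^6+6\ell^3}{15\ell^3}=\frac{3\ell^3+2}{5},
\end{equation}
where the factor $3/5$ reflects the unequal lengths of the kicks.

With three frames, let $\Psi(\bv_1,\bv_2)$ be any function whose mean vanishes for every background of type (i). Put $\bv_\pm=\bv_1\pm\bv_2$. The sequence $\bv_k=[\bv_+-(-1)^k\bv_-]/2$ is such a background whenever $\bv_+$ and $\bv_-$ are independent centered Gaussians, whatever their covariances. Let $\bar\Psi$ be the average of $\Psi$ over the four sign changes of $\bv_\pm$. It is a function of $\bv_+\bv_+^T$ and $\bv_-\bv_-^T$, and its Gaussian means are Laplace transforms in these variables. They vanish on an open set, so $\bar\Psi=0$ almost everywhere. This is the usual completeness argument for exponential families.

The four sign changes are generated by time reversal and by inversion of all displacements. Hence $\Psi$ has zero mean for \emph{every} dynamics with these two symmetries whose increments have a density, including symmetric jumps on a Brownian background. No three-frame average can ignore all Gaussian motion and still detect these jumps.

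With four frames, consider a homogeneous quartic polynomial in the increments $a,b,c$ of a single coordinate. For stationary reversible motion its fifteen monomials have only seven distinct means. For Gaussian increments with autocovariances $c_0,c_1,c_2$, these are
\begin{align}
E[b^4]&=3c_0^2, & E[b^2c^2]&=c_0^2+2c_1^2,\nonumber\\
E[b^3c]&=3c_0c_1, & E[a^2c^2]&=c_0^2+2c_2^2,\nonumber\\
E[a^3c]&=3c_0c_2, & E[a^2bc]&=c_0c_1+2c_1c_2,\nonumber\\
&& E[ab^2c]&=c_0c_2+2c_1^2 .
\end{align}
The $c_j$ range over an open set. Canceling $c_2^2$, $c_1c_2$ and $c_0c_1$ excludes $a^2c^2$, $a^2bc$ and $b^3c$. The remaining three conditions leave only multiples of
\begin{equation}
b^4-3b^2c^2+3ab^2c-a^3c .
\end{equation}
The noise profiles $(1,-1,0)$ and $(0,1,-1)$ give the values $1$ and $-2$, and the other two give zero. This polynomial therefore retains the fourth cumulant of $\boldsymbol\eta$, with coefficient $-1$. Five is thus the smallest number of consecutive frames for which a quartic statistic can satisfy Eq.~\eqref{main}.

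System A also shows what the peak of $\Omega-\Omega_R$ measures when the regions are compact and independent. From Eq.~\eqref{V}, its non-Gaussian parameter is $\alpha_2=\mathrm{Var}(V_i)/\langle V_i\rangle^2$. One squared displacement has relative variance $\nu=(2+5\alpha_2)/3$. Two of them, separated by $\vec x\ne0$, have relative covariance $\alpha_2\prod_{\mu=1}^3\max(1-|x_\mu|/\ell,0)$, which is proportional to the number of cubes covering both sites. Summing over a block of $N=L^3$ sites in an infinite lattice gives
\begin{gather}
N\Omega^2=\nu+\alpha_2(h^3-1),\qquad N\Omega_R^2=\nu,\label{omegaA}\\
h=L_<-\frac{L_<^2-1}{3L_>},\nonumber
\end{gather}
where $L_<$ and $L_>$ are the smaller and larger of $L$ and $\ell$. Averaging over lags only replaces $\alpha_2$ by its average.

To locate the peak, let $\beta=\alpha_2/\nu$ and $\varphi=(h/L)^3$, which decreases with $L$. Then
\begin{equation}
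\frac{\Omega-\Omega_R}{\sqrt\nu}=\sqrt{\beta\varphi+(1-\beta)L^{-3}}-L^{-3/2}.
\end{equation}
This falls short of $\sqrt\beta$ by $\sqrt\beta\,(1-\sqrt\varphi)+\zeta L^{-3/2}$, with $1-\sqrt{1-\beta}\le\zeta\le1$. Take $\ell\to\infty$ at fixed $\alpha_2>0$. For $L\sim\ell^{2/5}$ the shortfall is $O(\ell^{-3/5})$, so both of its terms are $O(\ell^{-3/5})$ at the maximum. This keeps $x=L\ell^{-2/5}$ bounded away from zero and infinity. In that range the shortfall is $\ell^{-3/5}[\sqrt\beta\,x/2+x^{-3/2}+o(1)]$, which is smallest at $x^{5/2}=3/\sqrt\beta$. The peak therefore lies at
\begin{equation}
N^*\simeq(15+6/\alpha_2)^{3/5}\,(\ell^3)^{2/5}.
\label{peak}
\end{equation}
It grows as the $2/5$ power of the number of particles in a region, and it depends on the amplitude $\alpha_2$.

For example, with $\alpha_2=2$, Eq.~\eqref{omegaA} places the peak at $N=64$ for regions of $1000$ particles. For regions of $64$ particles the peak is at $N=27$, and at $N=1000$ the difference is still $37\%$ of its maximum. In general it decays only as $N^{-1/2}[\sqrt{\nu+\alpha_2(\ell^3-1)}-\sqrt\nu]$, although the events are placed independently. A tail extending far beyond the peak is therefore not, by itself, evidence that regions cluster.

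Finally, we bound the statistical error. Each of the three products in Eq.~\eqref{K} has one factor made of differences $g_{kl}-g_{k+1,l+1}$, which have zero mean. Replacing every $g_{kl}$ by $g_{kl}-\langle g_{kl}\rangle$ leaves these factors, and hence $\langle K_S\rangle$, unchanged. Let $\rho^4$ be the largest fourth central moment of the $g_{kl}$. By H\"older's inequality the centered statistic has root mean square at most $(6+8+2)\rho^2$. Its average over $W$ independent five-frame windows is thus unbiased, with standard deviation at most $16\rho^2/\sqrt W$. A strong background lengthens the measurement but does not shift its mean.

\section{Conclusions}

We have shown that five frames of the distance matrix separate cooperative rearrangements from Gaussian collective motion, fast noise and frozen heterogeneity. For independent jumps and two-level systems, Eq.~\eqref{n} gives the weighted mean number of participating particles exactly, and finite blocks approach it from below. This number cannot be obtained from displacements at a single lag, and it differs in general from the peak position of $\Omega-\Omega_R$. The measurement needs only tracked positions, so it is open to colloidal and granular experiments as well as to simulations.

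The cancellation of pair contractions holds for any stationary zero-mean increments, but the interpretation as a size rests on Eq.~\eqref{model}. It requires an environment that is frozen over five frames and a background that is conditionally independent of the rearrangements. For interacting jumps it is controlled only when $\Gamma\Delta t$ is small, which need not hold near the structural relaxation time. We have not analyzed simulation or experimental data, and we give no new value for the systems of Ref.~\cite{fris18}. A direct test would be to compare $\bar n$ with the participation numbers of transitions between energy minima along the same trajectories.

\begin{thebibliography}{99}
\bibitem{ediger00} M. D. Ediger, Annu. Rev. Phys. Chem. \textbf{51}, 99 (2000).
\bibitem{kob97} W. Kob, C. Donati, S. J. Plimpton, P. H. Poole, and S. C. Glotzer, Phys. Rev. Lett. \textbf{79}, 2827 (1997).
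\bibitem{weeks00} E. R. Weeks, J. C. Crocker, A. C. Levitt, A. Schofield, and D. A. Weitz, Science \textbf{287}, 627 (2000).
\bibitem{adam65} G. Adam and J. H. Gibbs, J. Chem. Phys. \textbf{43}, 139 (1965).
\bibitem{vogel04} M. Vogel, B. Doliwa, A. Heuer, and S. C. Glotzer, J. Chem. Phys. \textbf{120}, 4404 (2004).
\bibitem{ciamarra23} M. Pica Ciamarra, W. Ji, and M. Wyart, arXiv:2302.05150.
\bibitem{donati99} C. Donati, S. C. Glotzer, and P. H. Poole, Phys. Rev. Lett. \textbf{82}, 5064 (1999).
\bibitem{lacevic03} N. La\v{c}evi\'{c}, F. W. Starr, T. B. Schr{\o}der, and S. C. Glotzer, J. Chem. Phys. \textbf{119}, 7372 (2003).
\bibitem{laudicina26} C. C. L. Laudicina, I. Pihlajamaa, L. M. C. Janssen, T. Voigtmann, and T. Rizzo, arXiv:2608.21219.
\bibitem{chakrabarty17} S. Chakrabarty, I. Tah, S. Karmakar, and C. Dasgupta, Phys. Rev. Lett. \textbf{119}, 205502 (2017).
\bibitem{bhowmik18} B. P. Bhowmik, I. Tah, and S. Karmakar, arXiv:1805.10870.
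\bibitem{fris18} J. A. Rodriguez Fris, E. R. Weeks, F. Sciortino, and G. A. Appignanesi, Phys. Rev. E \textbf{97}, 060601 (2018); arXiv:1801.09816.
\bibitem{montes18} J. M. Montes de Oca, S. R. Accordino, G. A. Appignanesi, P. H. Handle, and F. Sciortino, arXiv:1812.07073.
\bibitem{toninelli05} C. Toninelli, M. Wyart, L. Berthier, G. Biroli, and J.-P. Bouchaud, Phys. Rev. E \textbf{71}, 041505 (2005).
\bibitem{widmer04} A. Widmer-Cooper, P. Harrowell, and H. Fynewever, Phys. Rev. Lett. \textbf{93}, 135701 (2004).
\bibitem{berthierjack07} L. Berthier and R. L. Jack, Phys. Rev. E \textbf{76}, 041509 (2007).
\bibitem{mahajan26} S. Mahajan, P. Harrowell, and M. Pica Ciamarra, arXiv:2610.38375.
\bibitem{berthier07} L. Berthier \emph{et al.}, J. Chem. Phys. \textbf{126}, 184503 (2007).
\bibitem{dalle07} C. Dalle-Ferrier \emph{et al.}, Phys. Rev. E \textbf{76}, 041510 (2007).
\bibitem{bns04} O. E. Barndorff-Nielsen and N. Shephard, J. Financial Econometrics \textbf{2}, 1 (2004).
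\bibitem{henriques20} R. N. Henriques, S. N. Jespersen, and N. Shemesh, NeuroImage \textbf{211}, 116605 (2020).
\bibitem{brillinger67} D. R. Brillinger and M. Rosenblatt, in \emph{Spectral Analysis of Time Series}, edited by B. Harris (Wiley, New York, 1967).
\bibitem{ohmine93} I. Ohmine and H. Tanaka, Chem. Rev. \textbf{93}, 2545 (1993).
\bibitem{appignanesi06} G. A. Appignanesi, J. A. Rodriguez Fris, R. A. Montani, and W. Kob, Phys. Rev. Lett. \textbf{96}, 057801 (2006).
\bibitem{daley03} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd ed. (Springer, New York, 2003), Chap.~5.
\end{thebibliography}

\end{document}
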